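\documentclass[letterpaper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Test}{\textsc{Test}}
\DeclareMathOperator{\tr}{tr}

\title{Communication-Space Tradeoffs for Boolean Matrix Products\\ in Unrestricted Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
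\maketitle

\begin{abstract}
How much must two parties with $S$ bits of memory communicate in order to
multiply their inputs? Beame, Tompa and Yan [FOCS'90] introduced a general
model for this question, answered it for matrix products over finite fields,
and left Boolean matrix-vector multiplication open. Klauck, \v{S}palek and de
Wolf [FOCS'04] and Klauck [STOC'10] later proved lower bounds for Boolean
products, for protocols that produce their outputs on a schedule fixed in
advance. In this paper we remove this restriction. For $\lg n\le S\le\delta n$,
where $\delta>0$ is a constant, we show that every randomized protocol for
Boolean matrix-vector multiplication communicates $\Omega(n^2/S)$ bits, which
is optimal. For the product of two Boolean matrices and
$\lg n\le S\le n/\lg^6 n$, we show a lower bound of $\Omega(n^3/(S\lg^2S))$,
against an upper bound of $O(n^3/S)$. The same proofs give
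$\Omega(n^{3/2}/\sqrt S)$ and $\tilde\Omega(n^{5/2}/\sqrt S)$ for quantum
protocols, both optimal up to polylogarithmic factors. As a consequence, we get
time-space tradeoffs for Boolean matrix multiplication that hold even if each
factor is first preprocessed into an arbitrary data structure.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The Boolean product of two $n\times n$ matrices $A$ and $B$ has the entries
$\bigvee_{e}(A_{i,e}\wedge B_{e,j})$. Computing it amounts to composing two
relations, and the two relations are often stored in different places. In the
two-party version of the problem, Alice holds $A$ and Bob holds $B$. They may
read their own inputs as often as they like, and they write the entries of the
product to a write-only output. In the matrix-vector version, Bob holds a
single column.

With enough memory, Bob simply sends his input. The question becomes
interesting when each party has only $S\ll n$ bits of working memory. The
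natural protocol then lets Bob stream a column while Alice accumulates about
$S$ entries of the product. This costs $C=O(n^2/S)$ bits of communication for a
matrix-vector product and $C=O(n^3/S)$ bits for a matrix-matrix product. Is it
necessary to send the same column over and over?

Lam, Tiwari and Tompa~\cite{LTT92} began the study of such
\emph{communication-space tradeoffs} in a restricted model. Beame, Tompa and
Yan~\cite{BTY94} introduced an unrestricted one, in which the parties are
arbitrary branching programs. They showed that the natural protocol is optimal
for products over $\mathbb{F}_2$, and posed Boolean matrix-vector
multiplication as an open problem. Their method rests on the universal hashing
property of linear maps, which Boolean products do not have.

Our main contribution is a solution to this problem in the unrestricted model,
together with near-optimal bounds for the matrix-matrix product and for quantum
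protocols. We first review the known bounds for Boolean products and the
assumption that they need.

\paragraph{Protocols with a Fixed Output Order.}
Each entry of a Boolean product is an instance of set disjointness, and progress
has come from \emph{strong direct product theorems} for disjointness. Such a
theorem says that if we solve $k$ instances with much less than $k$ times the
communication needed for one, then we succeed with probability $2^{-\Omega(k)}$.
Klauck, \v{S}palek and de Wolf~\cite{KSW07} proved one for quantum protocols,
and deduced $C^2S=\Omega(n^3)$ for matrix-vector products and
$C^2S=\Omega(n^5)$ for matrix-matrix products. They also gave quantum protocols
that match these bounds up to polylogarithmic factors. For randomized protocols,
Klauck first showed $CS^2=\Omega(n^2)$ and $CS^2=\Omega(n^3)$
respectively~\cite{Kla04}, and then improved these to $CS=\Omega(n^2)$ and
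$CS=\Omega(n^3)$~\cite{Kla10}. These results concern \emph{communicating
circuits}, in which every output is produced at a gate that does not depend on
the input.

\paragraph{The Output Order Barrier.}
The fixed order plays a central role in those proofs. One cuts the protocol
into slices, looks at which $k$ outputs a slice is due to produce, and only then
chooses an input that places $k$ hard instances at exactly these outputs. A
protocol that is free to choose its order is not troubled by such an input. It
may spend many slices on the $k$ hard outputs and produce all the others
quickly. More generally, it may postpone difficult entries, or group together
entries that share work.

To rule this out we need a single input distribution under which \emph{every}
set of $k$ outputs is hard. Even that does not suffice. A slice can choose its
outputs in about $n^{k}$ ways or more, and a failure bound of $2^{-\Omega(k)}$
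for each choice is too weak for a union bound.

\paragraph{Query Models.}
The same difficulty is familiar from time-space tradeoffs, where we count
queries to the input. Abrahamson~\cite{Abr90} proved tradeoffs for Boolean
products on classical branching programs, with an arbitrary output order. For
quantum queries, input-dependent outputs have been handled for collision
finding by Hamoudi and Magniez~\cite{HM21}, and for algebraic matrix problems by
Beame, Kornerup and Whitmeyer~\cite{BKW24}. The latter authors recently proved
\emph{selective} direct product theorems for quantum queries, and used them to
dispense with a fixed output order~\cite{BKW26}. Query lower bounds do not imply
communication lower bounds, since one transmitted bit may depend on a whole
input.

\subsection{Our Results}
We call a protocol \emph{unrestricted} if either party may output any entry at
any time, in an order that depends on the inputs and on the random choices. The
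formal model is in Section~\ref{sec:prelims}. Our first result answers the
question of Beame, Tompa and Yan.

\begin{theorem}
\label{thm:Mv}
There is a constant $\delta>0$ such that the following holds for
$\lg n\le S\le\delta n$. Every unrestricted bounded-error protocol with space
$S$ for Boolean matrix-vector multiplication has communication
$C=\Omega(n^2/S)$ if it is classical, and $C=\Omega(n^{3/2}/\sqrt S)$ if it is
quantum.
\end{theorem}

The classical bound matches the natural protocol up to a constant factor. The
quantum bound matches the protocol of~\cite[Theorem~27]{KSW07} up to a factor
$O(\lg^2 n)$.

The matrix-matrix product gives a protocol more room. It may work on $S$
entries of a column, on $S$ entries of a row, on a $\sqrt S\times\sqrt S$ block,
or on an irregular pattern. We show that this freedom saves at most a
polylogarithmic factor.

\begin{theorem}
\label{thm:MM}
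Let $\lg n\le S\le n/\lg^6 n$. Every unrestricted bounded-error protocol with
space $S$ for Boolean matrix multiplication has communication
$C=\Omega(n^3/(S\lg^2 S))$ if it is classical, and
$C=\Omega(n^{5/2}/(\sqrt S\,\lg^{3/2}S))$ if it is quantum.
\end{theorem}

The powers of $n$ and $S$ are optimal in both cases. We do not know whether the
factors of $\lg S$ are needed; they are absent when the order is
fixed~\cite{KSW07,Kla10}.

Both theorems rely on the hardness of the following task. Alice and Bob hold
sets $X,Y\subseteq[n]$ that have $K$ common elements, and they must name a large
set that contains none of these elements. Formally, let $\mu_{n,K}$ be the
uniform distribution on pairs $(X,Y)$ of subsets of $[n]$ with
$|X|=|Y|=\lfloor n/4\rfloor$ and $|X\cap Y|=K$. Given a family $\cZ$ of subsets
of $[n]$, an \emph{avoidance protocol} ends with the parties agreeing on some
$Z\in\cZ$, and it \emph{wins} if $Z\cap X\cap Y=\emptyset$. It has public coins
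and no space bound. To treat both kinds of protocols at once, we write
\[
\Lambda(n,K):=n \quad\text{for classical protocols,}\qquad
\Lambda(n,K):=\sqrt{nK}\quad\text{for quantum protocols.}
\]

\begin{theorem}
\label{thm:avoid}
There is a constant $c\in(0,1)$ such that the following holds whenever
$0<\beta\le1$ and $1/(c\beta)\le K\le n/16$. Let $\cZ$ be a family of at most
$2^{c\beta n}$ subsets of $[n]$, each of size at least $\beta n$. Then every
avoidance protocol with communication at most $c\beta\Lambda(n,K)$ wins with
probability at most $2^{-c\beta K}$ under $\mu_{n,K}$.
\end{theorem}

For $\beta\le1/2$, naming a fixed set of size $\beta n$ already wins with
probability $2^{-O(\beta K)}$, so the exponent is the best possible. The useful
feature is that $|\cZ|$ may be far larger than $2^{K}$. We prove the theorem
without a union bound over the winning sets. Instead we run an avoidance
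protocol repeatedly to discard most of the universe, and thereby violate the
direct product theorems of~\cite{KSW07,Kla10}.

It then remains to turn $X$ and $Y$ into inputs for which any $K$ zeros of the
product certify that a large set avoids $X\cap Y$. For the matrix-matrix product
we do this by splitting the inner dimension into $\lg K+1$ scales, one for each
aspect ratio that a block of $K$ outputs can have.

Finally, our bounds apply to algorithms whose inputs have been indexed in
advance. Sparse representations, lookup tables and any other data structures
are allowed, as long as each is built from one factor alone.

\begin{corollary}
\label{cor:probe}
Let $\lg n\le w\le S\le n/\lg^7 n$. Suppose that $A$ and $B$ are separately
preprocessed into read-only data structures, each of at most $2^w$ cells of $w$
bits. Every bounded-error algorithm with working memory $S$ that outputs the
Boolean product $AB$, in any order, makes $\Omega(n^3/(wS\lg^2S))$ probes if it
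is classical, and $\Omega(n^{5/2}/(w\sqrt S\,\lg^{3/2}S))$ probes if it is
quantum.
\end{corollary}

\section{Preliminaries}
\label{sec:prelims}
\paragraph*{Notations.}
We write $[n]=\{1,\dots,n\}$ and use $\lg$ for the binary logarithm. The
parameter $n$ is assumed to be sufficiently large. Note that
$K\le\sqrt{nK}\le\Lambda(n,K)\le n$ for $K\le n$. We use the Chernoff bound
$\Pr[H<\nu/2]\le e^{-\nu/8}$, valid whenever $H$ is binomial or hypergeometric
with mean at least $\nu$~\cite{Hoe63}.

\paragraph*{Space-Bounded Protocols.}
In a classical protocol with \emph{space} $S$ and \emph{communication} $C$, each
party has a memory of $S$ bits, and a one-bit message register travels back and
forth. All of these start at zero. There are $C$ steps, taken alternately by
Alice and Bob. In a step, the active party applies an arbitrary randomized
operation to its memory and the message register, and then passes the register
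on. The operation may depend on the number of the step, on the party's entire
input, and on a public random string. It may also emit any list of
\emph{outputs}, each consisting of a position of the product and a value.

A quantum protocol is defined in the same way, with qubits in place of bits. A
step is then an arbitrary quantum operation with a classical outcome, and this
outcome is the list of outputs. A protocol has \emph{bounded error} if on every
input, with probability at least $2/3$, every position is output at least once
and all outputs are correct.

Up to constant factors, this model contains the communicating branching programs
of~\cite{BTY94} and the communicating circuits of~\cite{KSW07,Kla10}. Indeed,
all local work between two transmissions fits into one step, and a party with
nothing to say can send an idle symbol.

The next standard fact lets us start a protocol in the middle. Its quantum form
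is used in the same way in~\cite{Aar05,KSW07}.

\begin{proposition}
\label{prop:guess}
Suppose that a process started from some state on $b$ bits or qubits produces an
event with probability $p$. If it is started from the uniformly random
(maximally mixed) state, it produces that event with probability at least
$2^{-b}p$.
\end{proposition}
\begin{proof}
The probability of the event from a state $\rho$ is $\tr(E\rho)$ for some
positive semidefinite $E$, and $\tr(E\rho)\le\tr E=2^b\tr(E\cdot I/2^b)$. The
classical case is that of diagonal matrices.
\end{proof}

\paragraph*{Set Disjointness.}
In \emph{$k$-fold disjointness} of length $\ell$, Alice and Bob receive
$x,y\subseteq[k]\times[\ell]$. We call $\{i\}\times[\ell]$ the $i$-th
\emph{block}. Both parties must determine, for every block, whether it contains
an element of $x\cap y$. Observe that $\Lambda(k\ell,k)$ equals $k\ell$ for
classical protocols and $k\sqrt\ell$ for quantum ones.

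\begin{theorem}[Strong Direct Product Theorems~\cite{Kla10,KSW07,She12}]
\label{thm:sdpt}
There are constants $\alpha,\gamma\in(0,1]$ and $k_0$ such that the following
holds for all $k,\ell\ge k_0$. Every public-coin protocol for $k$-fold
disjointness of length $\ell$ with communication at most
$\alpha\Lambda(k\ell,k)$ has worst-case success probability at most
$2^{-\gamma k}$.
\end{theorem}

The classical case is~\cite[Theorem~3]{Kla10}, and the quantum case
is~\cite[Theorem~19]{KSW07}. By~\cite[Theorem~1.1]{She12}, the quantum case
holds even with prior entanglement, and so in particular with public coins. We
also need the following upper bound.

\begin{theorem}[Aaronson and Ambainis~\cite{AA05}]
\label{thm:AA}
There is a bounded-error quantum protocol that decides whether two subsets of
$[\ell]$ are disjoint using $O(\sqrt\ell)$ qubits of communication.
\end{theorem}

\section{Lower Bound on Avoiding an Intersection}
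\label{sec:avoid}
This section proves Theorem~\ref{thm:avoid}, which we restate here.

\begin{reptheorem}{thm:avoid}
There is a constant $c\in(0,1)$ such that the following holds whenever
$0<\beta\le1$ and $1/(c\beta)\le K\le n/16$. Let $\cZ$ be a family of at most
$2^{c\beta n}$ subsets of $[n]$, each of size at least $\beta n$. Then every
avoidance protocol with communication at most $c\beta\Lambda(n,K)$ wins with
probability at most $2^{-c\beta K}$ under $\mu_{n,K}$.
\end{reptheorem}

We use a good avoidance protocol to solve $k$-fold disjointness for
$k=\Theta(K)$. A sampling step first settles the blocks that have many common
elements, so that at most $K$ common elements remain. Each successful run of the
avoidance protocol then discards an $\Omega(\beta)$ fraction of the remaining
coordinates without losing a common element. After $O(1/\beta)$ runs, few enough
coordinates are left to inspect them directly. Shrinking the universe by
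repeated runs is also the idea behind the reductions from search to decision
in~\cite{KSW07,Kla10}.

\paragraph{Testing a small set.}
Let $\alpha,\gamma,k_0$ be as in Theorem~\ref{thm:sdpt}. The first and the last
step of the reduction use the same subroutine.

\begin{claim}
\label{clm:test}
There is a constant $0<\eps\le\min\{1/4,1/k_0\}$ with the following property.
If both parties know a set $U\subseteq[k]\times[\ell]$ with $|U|\le\eps k\ell$,
then a protocol $\Test(U)$ with communication at most
$\alpha\Lambda(k\ell,k)/4$ tells both of them which blocks meet $x\cap y\cap U$.
All of its answers are correct with probability at least $2^{-\gamma k/4}$.
\end{claim}
\begin{proof}
Classically, Alice sends her $|U|$ bits on $U$, and Bob returns one bit for each
block that meets $U$. This costs at most $2\eps k\ell$ bits and makes no error.

In the quantum case, let $\ell_i$ be the number of elements of $U$ in the $i$-th
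block. For each $i$ with $\ell_i\ge1$, run the protocol of Theorem~\ref{thm:AA}
on these elements, repeated a constant number of times so that it is correct
with probability at least $2^{-\gamma/4}$. The runs are independent. By
Cauchy--Schwarz their total cost is
$O(\sum_i\sqrt{\ell_i})=O(\sqrt{k|U|})=O(\sqrt\eps\cdot k\sqrt\ell)$, where the
hidden constant depends only on $\gamma$. In both cases a small enough $\eps$
gives the claim.
\end{proof}

\paragraph{The reduction.}
The constant $c$ will be chosen small in terms of $\alpha,\gamma,k_0$ and
$\eps$. Assume for contradiction that an avoidance protocol $\Pi$ has
communication at most $c\beta\Lambda(n,K)$ and wins with probability more than
$2^{-c\beta K}$. Put
\[
k:=\Bigl\lfloor\frac{\eps K}{16}\Bigr\rfloor,\qquad
\ell:=\Bigl\lfloor\frac{n}{8k}\Bigr\rfloor,\qquad
R:=\Bigl\lceil\frac{2}{\beta}\ln\frac1\eps\Bigr\rceil\le\frac3\beta\ln\frac1\eps .
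\]
Since $K\ge1/c$, a small $c$ ensures that $k\ge k_0$ and $k\ge\eps K/32$. Since
$K\le n/16$, we have $\ell\ge\lfloor32/\eps\rfloor\ge k_0$. Consequently
\begin{equation}
\label{eq:params}
\frac{n}{16}\le k\ell\le\frac n8
\qquad\text{and}\qquad
\Lambda(k\ell,k)\ge\frac{\eps}{512}\,\Lambda(n,K).
\end{equation}

Let $h:=\lfloor n/4\rfloor$. We regard $[k]\times[\ell]$ as a subset of $[n]$.
Outside it we reserve three disjoint sets of dummy elements: $D$ of size $K$,
and $D_A,D_B$ of size $h$ each. They fit, because $n/8+n/16+n/2\le n$.

Given $U\subseteq[k]\times[\ell]$ and $t\in\{0,\dots,K\}$, Alice can \emph{pad}
her input without communication. She takes $x\cap U$ together with the first
$K-t$ elements of $D$, which makes at most $3n/16$ elements, and adds elements
of $D_A$ until she has a set $X'$ of size $h$. Bob forms $Y'$ from $y\cap U$ in
the same way, using $D_B$. If $t=|x\cap y\cap U|$, then $|X'\cap Y'|=K$.

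Algorithm~\ref{alg:reduction} gives the resulting protocol. The set $T$, the
number $t$ and the permutations $\pi$ are drawn using public coins.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE include each element of $[k]\times[\ell]$ in $T$ independently with
probability $\eps/4$.
\STATE abort if $|T|>\eps k\ell$, and otherwise run $\Test(T)$. \label{l:first}
\STATE let $U$ be the union of the blocks in which no common element was reported.
\STATE draw $t\in\{0,\dots,K\}$ uniformly at random. \label{l:guess}
\WHILE{$|U|>\eps k\ell$ and fewer than $R$ rounds have been made}
\STATE pad $x\cap U$ and $y\cap U$ to $X'$ and $Y'$, using $t$.
\STATE draw a fresh uniformly random permutation $\pi$ of $[n]$.
\STATE run $\Pi$ on $(\pi(X'),\pi(Y'))$, and let $Z\in\cZ$ be its result.
\STATE let $U\leftarrow U\setminus\pi^{-1}(Z)$.
\ENDWHILE
\STATE abort if $|U|>\eps k\ell$, and otherwise run $\Test(U)$. \label{l:last}
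\STATE declare a block intersecting if one of the two tests reported a common
element in it.
\end{algorithmic}
\caption{Solving $k$-fold disjointness with an avoidance protocol $\Pi$}
\label{alg:reduction}
\end{algorithm}

Fix any input $(x,y)$. We first check that sampling leaves few common elements.

\begin{claim}
\label{clm:sample}
With probability at least $1/2$, we have $|T|\le\eps k\ell$, and the blocks that
do not meet $x\cap y\cap T$ contain at most $K$ elements of $x\cap y$ in total.
\end{claim}
\begin{proof}
A block with $u$ common elements has none of them in $T$ with probability
$(1-\eps/4)^u$, and $u(1-\eps/4)^u\le4/\eps$. The expected total is therefore at
most $4k/\eps\le K/4$. The expected size of $T$ is $\eps k\ell/4$. By Markov's
inequality, each of the two conditions fails with probability at most $1/4$.
\end{proof}

Call a round of the loop \emph{good} if $\Pi$ wins and
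$|Z\cap\pi(U)|\ge\beta|U|/2$, where $U$ is the set at the start of the round. A
good round removes at least a $\beta/2$ fraction of $U$, and it removes no
element of $x\cap y$.

\begin{claim}
\label{clm:round}
Condition on any history after which a round begins with $t=|x\cap y\cap U|$.
Then this round is good with probability at least $2^{-2c\beta K}$.
\end{claim}
\begin{proof}
The sets $X'$ and $Y'$ have size $h$ and share $K$ elements. Hence
$(\pi(X'),\pi(Y'))$ has distribution $\mu_{n,K}$, and $\Pi$ wins with
probability more than $2^{-c\beta K}$.

For each fixed $Z\in\cZ$, the variable $|Z\cap\pi(U)|$ is hypergeometric with
mean at least $\beta|U|$. Also $|U|>\eps k\ell\ge\eps n/16$. Taking
$c\le\eps/512$, the probability that \emph{some} $Z\in\cZ$ has
$|Z\cap\pi(U)|<\beta|U|/2$ is at most
\[
2^{c\beta n}\,e^{-\eps\beta n/128}\le2^{-3c\beta n}\le\tfrac12\cdot2^{-c\beta K},
\]
where the last step uses $c\beta n\ge c\beta K\ge1$. The round is thus good with
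probability at least $\frac12\cdot2^{-c\beta K}\ge2^{-2c\beta K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
By Claim~\ref{clm:test} and~\eqref{eq:params}, Algorithm~\ref{alg:reduction}
has communication at most
\[
\frac\alpha2\,\Lambda(k\ell,k)+R\cdot c\beta\Lambda(n,K)
\le\Bigl(\frac\alpha2+\frac{1536\,c}{\eps}\ln\frac1\eps\Bigr)\Lambda(k\ell,k)
\le\alpha\Lambda(k\ell,k)
\]
when $c$ is small enough.

Suppose that the event of Claim~\ref{clm:sample} occurs and that the test in
line~\ref{l:first} is correct. Then $|x\cap y\cap U|\le K$, so
line~\ref{l:guess} picks $t=|x\cap y\cap U|$ with probability $1/(K+1)$. This
equality is preserved by good rounds, so Claim~\ref{clm:round} applies to one
round after another. If all rounds are good, then $U$ keeps every common element
of the blocks that were not yet settled. Moreover, the loop ends with
$|U|\le\eps k\ell$, since $(1-\beta/2)^R\le\eps$. If the test in
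line~\ref{l:last} is also correct, then all $k$ answers are correct. The success
probability is therefore at least
\[
\frac12\cdot2^{-\gamma k/4}\cdot\frac1{K+1}\cdot2^{-2c\beta KR}\cdot2^{-\gamma k/4}.
\]
Recall that $1/c\le K\le32k/\eps$. For small enough $c$ we get both
$2c\beta KR\le6cK\ln(1/\eps)\le\gamma k/4$ and $2(K+1)<2^{\gamma k/4}$. So the
protocol succeeds with probability more than $2^{-\gamma k}$ on every input,
contradicting Theorem~\ref{thm:sdpt}.
\end{proof}

\section{Tight Lower Bound on Boolean Matrix-Vector Problem}
\label{sec:Mv}
We now derive Theorem~\ref{thm:Mv}. From here on, $c$ is the constant of
Theorem~\ref{thm:avoid}.

\begin{reptheorem}{thm:Mv}
There is a constant $\delta>0$ such that the following holds for
$\lg n\le S\le\delta n$. Every unrestricted bounded-error protocol with space
$S$ for Boolean matrix-vector multiplication has communication
$C=\Omega(n^2/S)$ if it is classical, and $C=\Omega(n^{3/2}/\sqrt S)$ if it is
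quantum.
\end{reptheorem}

We need inputs with two properties: (1) a constant fraction of the outputs are
zero; and (2) any $K$ zeros exhibit a large set that avoids $X\cap Y$. We phrase
these for a general problem with $m$ Boolean outputs, since
Section~\ref{sec:MM} uses them again.

\begin{definition}
\label{def:masking}
A \emph{masking} consists of sets $Z_1,\dots,Z_m\subseteq[n]$, a map from sets
$X\subseteq[n]$ to inputs for Alice, and a map from sets $Y\subseteq[n]$ to
inputs for Bob, such that the $p$-th output is $0$ exactly when
$Z_p\cap X\cap Y=\emptyset$. The masking is \emph{$(K,\beta)$-covering} if
\begin{enumerate}
\item $\frac1m\sum_{p}|Z_p|\le\frac{n}{2K}$; and
\item $\bigl|\bigcup_{p\in F}Z_p\bigr|\ge\beta n$ for every $F\subseteq[m]$ with
$|F|=K$.
\end{enumerate}
\end{definition}

\paragraph{Slicing argument.}
We follow the method of Borodin and Cook~\cite{BC82}, and cut the protocol into
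slices. A slice that outputs $K$ zeros will serve as an avoidance protocol, no
matter how it selects them.

\begin{lemma}
\label{lem:slice}
Suppose that a problem with $m\ge n$ outputs has a $(K,\beta)$-covering masking,
where $K\le n/16$ and
\begin{equation}
\label{eq:cond}
c\beta K\ge2S+\lg m+4,
\qquad
K\lg\frac{em}{K}\le\frac{c\beta}{8}\sqrt{nK}.
\end{equation}
Then every bounded-error protocol for it with space $S$ has communication
\[
C\ge\frac{c\beta}{24}\cdot\frac mK\cdot\Lambda(n,K).
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(n,K)$, and let $q:=\lfloor c\beta\Lambda/2\rfloor$ and
$g:=\lfloor m/(3K)\rfloor$. As $c\beta\Lambda\ge c\beta K\ge4$ and $m\ge16K$, we
have $q\ge c\beta\Lambda/4$ and $g\ge m/(6K)$. It is therefore enough to show
that $C>qg$. Assume otherwise, and cut the protocol into at most $g$ slices of
at most $q$ consecutive steps.

Run the protocol on the inputs given by $(X,Y)\sim\mu_{n,K}$. Each element of
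$[n]$ lies in $X\cap Y$ with probability $K/n$. By the first covering property,
the expected number of outputs equal to $1$ is at most $\sum_pK|Z_p|/n\le m/2$.
By Markov's inequality, at least $m/3$ outputs equal $0$ with probability at
least $1/4$. The protocol is correct with probability at least $2/3$ on every
input, so with probability at least $1/6$ it correctly outputs at least $m/3$
distinct zeros.

Call a slice \emph{productive} if it outputs the value $0$ for at least $K$
distinct positions and makes no wrong output. In the event above some slice is
productive, because $m/(3g)\ge K$. Hence there is a fixed slice that is
productive with probability at least $1/(6g)\ge1/(2m)$.

We turn this slice into an avoidance protocol for the family
\[
\cZ:=\Bigl\{\,\bigcup_{p\in F}Z_p \;:\; F\subseteq[m],\ |F|=K\Bigr\}.
\]
Given $X$ and $Y$, the parties form their inputs. They set their memories and
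the message register to the uniformly random (maximally mixed) state, which
takes no communication. They then run the slice. Each party records the first
$K$ distinct positions for which it outputs $0$, or all such positions if there
are fewer, and the parties exchange these two sets. If the two sets together
contain at least $K$ positions, let $F$ consist of the $K$ smallest. Otherwise
let $F=[K]$. The parties agree on $Z=\bigcup_{p\in F}Z_p$.

If the slice is productive, then the outputs at all positions in $F$ are truly
$0$, so the avoidance protocol wins. We apply Proposition~\ref{prop:guess} with
$b=2S+1$, separately for each input and each public random string, and average.
By~\eqref{eq:cond}, the winning probability is at least
\[
2^{-(2S+1)}\cdot\frac1{2m}>2^{-c\beta K}.
\]

It remains to verify the hypotheses of Theorem~\ref{thm:avoid}. Let
$L:=K\lg(em/K)\ge1$. There are at most $2^L$ subsets of $[m]$ of size at most
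$K$, so exchanging the two sets costs at most $2(L+1)\le4L\le c\beta\Lambda/2$.
Together with the $q$ steps of the slice, the communication is at most
$c\beta\Lambda$. Also $|\cZ|\le2^L\le2^{c\beta n}$, every member of $\cZ$ has
size at least $\beta n$ by the second covering property, and $K\ge1/(c\beta)$.
This contradicts Theorem~\ref{thm:avoid}.
\end{proof}

\paragraph{A Family of Inputs.}
For a matrix $P\in\{0,1\}^{n\times n}$, let $Z_i:=\{e:P_{i,e}=1\}$. Alice's
input is the matrix obtained from $P$ by setting to zero all columns outside
$X$, and Bob's input is the indicator vector of $Y$. The $i$-th entry of the
product is $0$ exactly when $Z_i\cap X\cap Y=\emptyset$, so this is a masking.
We take $P$ to be a sparse random matrix, like the hard matrix used for
time-space tradeoffs in~\cite{KSW07}.

\begin{claim}
\label{clm:maskMv}
There is a constant $\delta_0>0$ such that for every $1\le K\le\delta_0n$, some
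$P$ gives a $(K,1/10)$-covering masking.
\end{claim}
\begin{proof}
Let the entries of $P$ be independent, each equal to $1$ with probability
$1/(4K)$. By Markov's inequality, the first covering property holds with
probability at least $1/2$.

Fix $K$ rows. Each $e\in[n]$ lies in the union of their sets independently, with
probability at least $1-\exp(-1/4)\ge1/5$. So the union has fewer than $n/10$
elements with probability at most $\exp(-n/40)$. If $\delta_0$ is small enough,
then $\binom nK\le\exp(n/80)$. The second property then fails with probability
at most $\exp(-n/80)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mv}]
Let $m=n$, $\beta=1/10$ and $K=\lceil70S/c\rceil$. Since $S\ge\lg n$, we have
$c\beta K\ge7S\ge2S+\lg m+4$. The second condition in~\eqref{eq:cond} reads
$\sqrt{K/n}\,\lg(en/K)\le c/80$, which holds whenever $K/n$ is below a suitable
constant. For small enough $\delta$, then, Claim~\ref{clm:maskMv} and
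Lemma~\ref{lem:slice} both apply. They give $C=\Omega((n/K)\Lambda(n,K))$ with
$K=\Theta(S)$, as required.
\end{proof}

\section{Near-Tight Lower Bound on Boolean Matrix-Matrix Problem}
\label{sec:MM}
Our remaining task is to construct a covering masking for the product of two
matrices.

\begin{reptheorem}{thm:MM}
Let $\lg n\le S\le n/\lg^6 n$. Every unrestricted bounded-error protocol with
space $S$ for Boolean matrix multiplication has communication
$C=\Omega(n^3/(S\lg^2 S))$ if it is classical, and
$C=\Omega(n^{5/2}/(\sqrt S\,\lg^{3/2}S))$ if it is quantum.
\end{reptheorem}

\paragraph{A Family of Inputs.}
Fix $P,Q\in\{0,1\}^{n\times n}$. Alice's matrix is $P$ with the columns outside
$X$ set to zero, and Bob's matrix is $Q$ with the rows outside $Y$ set to zero.
This is a masking with $m=n^2$ and
\[
Z_{i,j}:=\{e\in[n]:P_{i,e}=Q_{e,j}=1\}.
\]

Suppose that $P$ and $Q$ were random with densities $1/a$ and $1/b$, where
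$ab\approx K$. A block of $a\times b$ positions would then cover a constant
fraction of $[n]$, but blocks of other shapes would not. For instance, if
$a=b$, then $K$ positions in one column cover only about a $K^{-1/2}$ fraction.
We therefore let every inner index $e$ choose its own pair of densities.

\begin{lemma}
\label{lem:maskMM}
Let $K=2^J$ with $J\ge1$, and let $\beta=\frac{1}{48(J+1)}$. If
$K\lg n\le\beta n/16$, then some $P$ and $Q$ give a $(K,\beta)$-covering
masking.
\end{lemma}

\begin{proof}
Independently for each $e\in[n]$, draw a \emph{scale} $s\in\{0,\dots,J\}$
uniformly at random. Given $s$, draw the $e$-th column of $P$ and the $e$-th row
of $Q$ with independent entries, where
\[
\Pr[P_{i,e}=1]=\frac{2^s}{4K}\qquad\text{and}\qquad\Pr[Q_{e,j}=1]=2^{-s}.
\]
At every scale we have $\Pr[e\in Z_{i,j}]=1/(4K)$. By Markov's inequality, the
first covering property holds with probability at least $1/2$.

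Now fix a set $F\subseteq[n]\times[n]$ of $K$ positions. For
$s\in\{0,\dots,J\}$, let $I_s$ be the set of rows that contain more than
$2^{s-1}$ and at most $2^s$ positions of $F$. Every row that meets $F$ belongs
to exactly one $I_s$, and hence
\begin{equation}
\label{eq:buckets}
\sum_{s=0}^{J}|I_s|\,2^s\ge K,\qquad\text{while}\qquad |I_s|\,2^s\le2K
\ \text{ for every } s.
\end{equation}

Consider an index $e$, and condition on its scale being $s$. Put
$z:=|I_s|2^s/(4K)$, so that $z\le1/2$. With probability at least
$1-\exp(-z)\ge z/2$, some row $i\in I_s$ has $P_{i,e}=1$. Condition on the
$e$-th column of $P$, and fix such a row. More than $2^{s-1}$ columns $j$ have
$(i,j)\in F$, so with probability at least $1-\exp(-1/2)\ge1/3$ one of them has
$Q_{e,j}=1$. In that case $e\in Z_{i,j}$. Averaging over the scale and
using~\eqref{eq:buckets},
\[
\Pr\Bigl[e\in\bigcup_{(i,j)\in F}Z_{i,j}\Bigr]
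\ge\frac1{J+1}\sum_{s=0}^{J}\frac{|I_s|\,2^s}{24K}
\ge\frac1{24(J+1)}=2\beta .
\]
These events are independent for different $e$. The union therefore has fewer
than $\beta n$ elements with probability at most $\exp(-\beta n/4)$. There are
at most $n^{2K}\le\exp(\beta n/8)$ choices of $F$. So the second covering
property fails with probability at most $\exp(-\beta n/8)<1/2$, and some choice
of $P$ and $Q$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MM}]
Let $K=2^J$ be the smallest power of two for which $c\beta K\ge8S$, where
$\beta=1/(48(J+1))$. Then $K=\Theta(S\lg S)$ and $\beta=\Theta(1/\lg S)$. With
$m=n^2$ and $S\ge\lg n$, we have $8S\ge2S+\lg m+4$, which gives the first
condition in~\eqref{eq:cond}.

From $S\le n/\lg^6n$ we get $K=O(n/\lg^5n)$, and so $K=o(\beta^2n/\lg^2n)$. For
large $n$ this implies the second condition in~\eqref{eq:cond}, the bound
$K\le n/16$, and the hypothesis of Lemma~\ref{lem:maskMM}.
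Lemma~\ref{lem:slice} now gives
\[
C=\Omega\Bigl(\frac{\beta n^2}{K}\,\Lambda(n,K)\Bigr).
\]
This is $\Omega(\beta n^3/K)=\Omega(n^3/(S\lg^2S))$ for classical protocols, and
$\Omega(\beta n^{5/2}/\sqrt K)=\Omega(n^{5/2}/(\sqrt S\,\lg^{3/2}S))$ for
quantum protocols.
\end{proof}

\subsection{Lower Bound for Preprocessed Inputs}
\label{sec:probe}
In Corollary~\ref{cor:probe}, the algorithm has $S$ bits or qubits of memory,
and it accesses the input only through probes. A probe takes a selector bit,
which names one of the two data structures, and a $w$-bit address. It adds the
addressed cell, bitwise modulo $2$, to a $w$-bit register. Quantum probes may be
made in superposition. Between probes the algorithm may perform any operation on
its memory and emit any outputs.

\begin{proof}[Proof of Corollary~\ref{cor:probe}]
We simulate an algorithm that makes $T$ probes. Alice keeps its memory, and
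performs all operations between probes. For a probe, she first applies the part
that concerns the data structure of $A$. She can do so without storing that data
structure, since her operations may depend arbitrarily on $A$. She then sends
the selector, the address and the register to Bob. He applies the part that
concerns the data structure of $B$ and sends them back. This is a bounded-error
protocol with space $O(S)$ and communication $O(wT)$, and Theorem~\ref{thm:MM}
applies.
\end{proof}

\paragraph*{Comment on which entries are hard.}
The proof of Lemma~\ref{lem:slice} only looks at outputs with value $0$.
Theorems~\ref{thm:Mv} and~\ref{thm:MM} thus hold already for protocols that
merely list the zeros of the product. No such bound holds for listing the ones,
if repetitions are allowed. Bob can send the entries $B_{e,j}$ one at a time,
and whenever $B_{e,j}=1$, Alice can output all positions $(i,j)$ with
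$A_{i,e}=1$. This takes $O(n^2)$ bits of communication, and no memory beyond a
counter.

\end{document}
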